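\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oV}{\overline{V}}
\newcommand{\up}{{\uparrow}}

\title{The structure at infinity of non-negatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for infinite graphs of bounded geometry and non-negative Ollivier curvature: every infinite set of vertices has an infinite subset which lies on one geodesic ray from any prescribed base point. For the lattice, this is Dickson's lemma. The random walk need not be reversible, and the curvature may be as negative as $-k(r)$ at distance $r$ from the base point, where $k$ is non-increasing and summable.
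From this we show that the horofunction compactification is countable and that the Laplacian extends continuously to it. The boundary thereby becomes a graph of non-negative curvature, and the degree bound drops by two with each Cantor--Bendixson derivative. This defines a dimension which is at most half the maximum degree.
Under the same assumptions, the graph has finitely many ends, and its fundamental group is finitely generated once cycles of length at most five are filled. If the curvature is non-negative everywhere, this group is virtually abelian, and we recover the Betti number estimate of Hehl and M\"unch for the combinatorial distance without assuming finiteness. Examples show that summability of $k$ is the exact threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about an open space of non-negative curvature is how complicated it can be near infinity. For manifolds, the answer depends on the type of curvature. Asymptotically non-negative sectional curvature forces finite topological type \cite{Ab}. Non-negative Ricci curvature is much less restrictive. In the closed case, it makes the fundamental group virtually abelian \cite{CG}. In the open case, the group can be nilpotent without being virtually abelian \cite{We}, and Milnor's conjecture \cite{Mi} that it is finitely generated is false \cite{BNS}.

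On graphs, a Ricci curvature defined by optimal transport was introduced by Ollivier \cite{Ol} and developed in \cite{LLY,MW}. Hehl and M\"unch \cite{HM} proved a version of Bochner's theorem for it: a finite graph of non-negative curvature has first Betti number at most half its minimum degree. They also pointed out two larger problems, namely to prove polynomial volume growth and to find a useful notion of dimension.

Polynomial growth has since been established. Brena, Hutchcroft and M\"unch \cite{BHM} treated transitive graphs, and Bai, Cheng and Hua \cite{BCH} treated all graphs of bounded degree. Ding, Liu and Zhou \cite{DLZ} gave a proof for Markov chains with symmetric support, and Zhao \cite{Zh} found the sharp exponent. Bai and Cheng \cite{BC} obtained volume doubling when there are finitely many triangles.

Less is known about the shape of these graphs than about their size. Cayley graphs of non-negative curvature belong to virtually abelian groups, by \cite{BHM}, Gromov's theorem on polynomial growth, and work of Brena and Bru\`e \cite{BB}. Without symmetry, Hua and M\"unch showed that there are at most two ends of infinite volume \cite{HuM1}. For curvature non-negative outside a finite set, they showed under a bounded geometry assumption that there are finitely many non-parabolic ends \cite{HuM2}.

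The purpose of this paper is to show that the geometry at infinity obeys a finiteness principle which has no Riemannian counterpart. Write $x\preceq y$ if $x$ lies on a geodesic from the base point to $y$. On the orthant $\N_0^m$ this is the coordinatewise order, and Dickson's lemma \cite{Di} says that it has no infinite antichain. That lemma is a standard tool for geodesics in virtually abelian groups, see \cite{NS}. We prove that its conclusion follows from the curvature bound alone. The statement already fails in the Euclidean plane, where no three points of a parabola are collinear.

\subsection{Main results}

We consider Markov chains with symmetric support whose positive jump rates are bounded below and whose total rates are bounded above. We call them graphs of \emph{bounded geometry}. The main example is the simple random walk on a graph of bounded degree. The curvature is \emph{asymptotically non-negative} if it is at least $-k(r)$ at distance $r$ from a base point, for a non-increasing function $k$ with $\sum_r k(r)<\infty$. This includes curvature which is non-negative outside a finite set. Precise definitions are in Section~\ref{sec:setup}.

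\begin{theorem}\label{th:introRay}
Let $G$ be a graph of bounded geometry with asymptotically non-negative Ollivier curvature, and let $o$ be a vertex. Then every infinite set of vertices has an infinite subset lying on a geodesic ray from $o$.
\end{theorem}

This is proved as Theorem~\ref{th:wqo}. It allows us to describe the horofunction compactification $\oV$ and its boundary $\partial G$. Put $\partial_0=\oV$, and let $\partial_{j+1}$ be the set of non-isolated points of $\partial_j$.

\begin{theorem}\label{th:introBoundary}
Let $G$ be as in Theorem~\ref{th:introRay}.
\begin{enumerate}[(i)]
\item The space $\oV$ is countable, and every point of $\partial G$ is the limit of a geodesic ray.
\item The Laplacian maps $C(\oV)$ to itself. The resulting jump rates turn $\partial G$ into a disjoint union of graphs of bounded geometry and non-negative Ollivier curvature.
\item Each point of $\partial_j$ has degree at most $\deg_{\max}-2j$. Consequently,
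\[
\dim G:=\sup\{j:\partial_j\neq\emptyset\}\leq \frac{\deg_{\max}}2 .
\]
\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{th:countable}, \ref{th:boundaryGraph} and~\ref{th:dimension}. The lattice $\Z^m$ has dimension $m$ and attains every bound in (iii). For Cayley graphs of abelian groups, part (i) is due to Develin \cite{De}. Our next result concerns topology. Let $M_2(G)$ be the complex obtained by filling all cycles of length at most five.

\begin{theorem}\label{th:introTop}
Let $G$ be as in Theorem~\ref{th:introRay}. Then $G$ has finitely many ends, and $\pi_1(M_2(G))$ is finitely generated.
\end{theorem}

See Theorems~\ref{th:ends} and~\ref{th:fg}. The permitted amount of negative curvature is optimal. It is larger than in Abresch's theorem \cite{Ab}, which requires $\int^\infty r\,k(r)\,dr<\infty$.

\begin{theorem}\label{th:introSharp}
Let $k\geq0$ be non-increasing with $\sum_r k(r)=\infty$. There is a reversible graph of bounded geometry whose curvature at distance $r$ from the base point is at least $-k(r)$, which has uncountably many ends, and for which $\pi_1(M_2(G))$ is free of infinite rank.
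\end{theorem}

The construction is in Section~\ref{sec:threshold}. Finally, we apply the theory to universal covers.

\begin{corollary}\label{cor:introGroup}
Let $G$ be a finite or infinite graph of bounded geometry with non-negative Ollivier curvature, and let $\widetilde G$ be the $1$-skeleton of the universal cover of $M_2(G)$. Then $\pi_1(M_2(G))$ has a finite index subgroup isomorphic to $\Z^m$, where
\[
\beta_1(M_2(G))\leq m\leq \min\Big\{\dim\widetilde G,\ \frac{\deg_{\min}}2\Big\}.
\]
\end{corollary}

This is Corollary~\ref{cor:betti}. For the combinatorial distance, it contains \cite[Theorem~1.2]{HM}. The same argument shows, without Gromov's theorem, that a group with a non-negatively curved Cayley graph is virtually abelian.

Two ingredients of the proof of Theorem~\ref{th:introRay} come from earlier work. Testing the curvature on the distance function lowered by one on an outward closed set is an idea of \cite[Section~3]{BCH}. The minimal bad sequence argument is due to Nash-Williams \cite{NW}. We join them by a diagonal argument, Lemma~\ref{lem:exits}. The method is qualitative. It does not bound the number of ends or generators in terms of the degree, and it does not settle the volume doubling conjecture stated in \cite[Section~6]{BCH}.

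\section{Setup and notation}\label{sec:setup}

This section fixes the class of graphs, the curvature condition, and the order on which all proofs are based.

\subsection{Graphs and CW complexes}

A \emph{graph} $G=(V,q)$ is a countable set $V$ with jump rates $q:V\times V\to[0,\infty)$ such that $q(x,x)=0$, and $q(x,y)>0$ if and only if $q(y,x)>0$. In the latter case we write $x\sim y$. For $U\subseteq V$, put $q(x,U)=\sum_{y\in U}q(x,y)$. The graph has \emph{bounded geometry} if, for some $a>0$,
\begin{equation}\label{eq:bg}
q(x,y)\geq a\quad\text{for all }x\sim y,\qquad q(x,V)\leq 1\quad\text{for all }x\in V.
\end{equation}
The upper bound $1$ is only a normalization. The number $\deg(x)$ of neighbours of $x$ is then at most $1/a$, and we write $\deg_{\min}$ and $\deg_{\max}$ for its extreme values. A weighted graph $(V,w,\mu)$ corresponds to $q(x,y)=w(x,y)/\mu(x)$, and such rates are called reversible. We assume neither reversibility nor any bound on $\mu$.

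The graph $G$ is always connected, and $d$ is its combinatorial distance. We fix a base point $o$, and write $|x|=d(o,x)$ and $B_r(x)=\{y:d(x,y)\leq r\}$. An \emph{automorphism} is a bijection of $V$ preserving $\sim$ in both directions. It need not preserve the rates.

The complex $M_2(G)$ has one $2$-cell for each cycle of length at most five. It differs from the complex of \cite{HM} for the distance $d$ only by pentagons which are already filled by triangles, so the fundamental groups agree. Every closed walk of length at most five is null-homotopic in $M_2(G)$. We write $\beta_1(M_2(G))=\dim H_1(M_2(G);\R)$.

\subsection{Ollivier curvature}

The Laplacian is $\Delta f(x)=\sum_y q(x,y)(f(y)-f(x))$. Following \cite{MW}, the Ollivier curvature of an edge $x\sim y$ is
\begin{equation}\label{eq:kappa}
\kappa(x,y)=\inf\big\{\Delta f(x)-\Delta f(y)\;:\; f\text{ is $1$-Lipschitz},\ f(y)-f(x)=1\big\}.
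\end{equation}
For the simple random walk this is the curvature of Lin, Lu and Yau \cite[Theorem~2.1]{MW}. A $1$-Lipschitz function on a subset of $V$ extends to one on $V$. Hence $\kappa(x,y)$ depends only on the rates at $x$ and $y$ and on the restriction of $d$ to $B_1(x)\cup B_1(y)$.

\begin{definition}
The curvature is \emph{asymptotically non-negative} if there is a non-increasing function $k:\N_0\to[0,\infty)$ with $\sum_n k(n)<\infty$ such that
\begin{equation}\label{eq:asymp}
\kappa(x,y)\geq -k\big(\min\{|x|,|y|\}\big)\qquad\text{for all }x\sim y.
\end{equation}
\end{definition}

This property does not depend on $o$, since a change of base point only requires a shift of $k$.

\subsection{The geodesic order and horofunctions}

We write $x\preceq y$ if $|x|+d(x,y)=|y|$. By the triangle inequality this is a partial order, with least element $o$. If $x\sim y$ and $|y|=|x|+1$, then $x$ is a \emph{parent} of $y$, and $y$ is a \emph{child} of $x$. A set $U$ is an \emph{upper set} if it contains $\up x:=\{y:x\preceq y\}$ for each $x\in U$. Complements of upper sets are \emph{lower sets}. A \emph{ray} is a path $o=\gamma_0\sim\gamma_1\sim\cdots$ with $|\gamma_n|=n$. Every unbounded sequence $x_1\preceq x_2\preceq\cdots$ lies on a ray, obtained by joining consecutive terms by geodesics.

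For $y\in V$, put $b_y(x)=|y|-d(x,y)$. Then $|b_y(x)|\leq|x|$, and $b_y(x)=|x|$ if and only if $x\preceq y$. In particular, $y\mapsto b_y$ is injective. The \emph{horofunction compactification} $\oV$ is the closure of $\{b_y:y\in V\}$ under pointwise convergence. It is compact and metrizable. We regard $V$ as a subset of $\oV$, put $\partial G=\oV\setminus V$, and write $b_\xi$ for the function given by $\xi\in\oV$.

A change of base point changes each $b_\xi$ by an additive constant, so $\oV$ does not depend on $o$. Every automorphism $g$ extends to a homeomorphism of $\oV$, given by $b_{g\xi}(x)=b_\xi(g^{-1}x)-b_\xi(g^{-1}o)$.

\section{Infinite sets and geodesic rays}\label{sec:rays}

\emph{In Sections~\ref{sec:rays}--\ref{sec:top}, the graph $G$ has bounded geometry and asymptotically non-negative curvature, with $a$ and $k$ as in \eqref{eq:bg} and \eqref{eq:asymp}.}

We first show that the rate of jumping into an upper set converges along every ray which avoids that set. If a ray had infinitely many incomparable exits, we could build an upper set for which this rate oscillates. A minimality argument then reduces Theorem~\ref{th:introRay} to the case of exits from one ray.

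\subsection{Laplacians converge along rays}

For an upper set $U$, define
\[
f_U(x)=|x|-1_U(x).
\]
As observed in \cite[Lemma~3.2]{BCH}, this function is $1$-Lipschitz. Indeed, it increases by $0$ or $1$ from a parent to a child, and it changes by at most one along an edge whose endpoints have the same distance from $o$. If $y$ is a child of $x$ and $1_U(x)=1_U(y)$, then $f_U$ is admissible in \eqref{eq:kappa}, and so
\begin{equation}\label{eq:mono}
\Delta f_U(y)\leq \Delta f_U(x)+k(|x|).
\end{equation}

\begin{lemma}\label{lem:converge}
Let $U$ be an upper set and $\gamma$ a ray. Then $\Delta f_U(\gamma_n)$ and $\Delta 1_U(\gamma_n)$ converge as $n\to\infty$.
\end{lemma}

\begin{proof}
The sequence $1_U(\gamma_n)$ is non-decreasing, hence eventually constant. By \eqref{eq:mono}, the sequence
\[
\Delta f_U(\gamma_n)+\sum_{i\geq n}k(i)
\]
is eventually non-increasing. It is bounded below by $-1$, and the sum tends to zero. Thus $\Delta f_U(\gamma_n)$ converges. The second claim follows from $1_U=f_\emptyset-f_U$.
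\end{proof}

\subsection{Exits from a ray are comparable}

\begin{lemma}\label{lem:exits}
Let $\gamma$ be a ray, let $n_1<n_2<\cdots$, and let $z_j$ be a child of $\gamma_{n_j}$ for each $j$. Then $z_i\preceq z_j$ for some $i<j$.
\end{lemma}

\begin{proof}
Suppose not. Then no set $\up z_i$ meets $\gamma$, since $z_i\preceq\gamma_n$ would give $z_i\preceq\gamma_{n_j}\preceq z_j$ for large $j$. For $J\subseteq\N$, consider the upper set $U_J=\bigcup_{i\in J}\up z_i$. It is disjoint from $\gamma$, so
\[
c_j(J):=\Delta 1_{U_J}(\gamma_{n_j})=q(\gamma_{n_j},U_J).
\]
Every neighbour $v$ of $\gamma_{n_j}$ satisfies $|v|\leq n_j+1=|z_j|$. Hence $v\notin\up z_i$ for $i>j$, and $v\in\up z_j$ only if $v=z_j$. By assumption, $z_j\notin\up z_i$ for $i<j$. Therefore,
\[
c_j(J)=q\big(\gamma_{n_j},U_{J\cap\{1,\dots,j-1\}}\big)+1_J(j)\,q(\gamma_{n_j},z_j).
\]
In particular, $c_j(J)$ depends only on $J\cap\{1,\dots,j\}$. Once $J\cap\{1,\dots,j-1\}$ is fixed, the two possible values of $c_j(J)$ differ by at least $a$. We can thus decide recursively whether $j\in J$, in such a way that
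\[
|c_j(J)-c_{j-1}(J)|\geq a/2\qquad\text{for all }j\geq2.
\]
This contradicts Lemma~\ref{lem:converge}.
\end{proof}

\subsection{The geodesic order is a well-quasi-order}

\begin{theorem}\label{th:wqo}
Every sequence in $V$ has a subsequence which is non-decreasing for $\preceq$. In particular, every antichain is finite, and every infinite subset of $V$ has an infinite subset lying on a ray.
\end{theorem}

\begin{proof}
Call an infinite sequence $(y_n)$ \emph{bad} if there are no $i<j$ with $y_i\preceq y_j$. By Ramsey's theorem, every sequence has a subsequence which is bad or non-decreasing. It thus suffices to rule out bad sequences.

Suppose that one exists. Following \cite{NW}, choose $y_1,y_2,\dots$ recursively so that $(y_1,\dots,y_n)$ extends to a bad sequence and $|y_n|$ is minimal with this property. The resulting sequence is bad. No term equals $o$, so we may choose a parent $x_n$ of each $y_n$.

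We claim that $(x_n)$ has no bad subsequence. If $(x_{n_i})_{i\geq1}$ were bad, then so would be
\[
y_1,\dots,y_{n_1-1},\;x_{n_1},x_{n_2},\dots,
\]
because $y_l\preceq x_{n_i}$ with $l<n_1$ would imply $y_l\preceq y_{n_i}$. Since $|x_{n_1}|<|y_{n_1}|$, this contradicts the choice of $y_{n_1}$.

Hence $(x_n)$ has a non-decreasing subsequence. The $y_n$ are distinct and balls are finite, so $|x_n|\to\infty$, and we may take the subsequence strictly increasing. It then lies on a ray. Lemma~\ref{lem:exits}, applied to the corresponding children $y_n$, shows that $(y_n)$ is not bad. This is a contradiction.
\end{proof}

\begin{remark}
The proof uses \eqref{eq:asymp} only on edges joining a parent to a child.
\end{remark}

\section{The graph at infinity}

In this section we prove Theorem~\ref{th:introBoundary}. We first describe $\oV$ in terms of the order. This description upgrades convergence along rays to continuity, which gives jump rates on the boundary. We then count the neighbours that are lost in a limit.

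\subsection{The horofunction compactification is countable}

For $\xi\in\oV$ and $x\in V$, define
\[
I(\xi)=\{y\in V:b_\xi(y)=|y|\},\qquad
N(\xi,x)=\{\eta\in\oV:x\in I(\eta)\subseteq I(\xi)\}.
\]
For a vertex $v$, we have $I(v)=\{y:y\preceq v\}$. A set is \emph{directed} if any two of its elements have an upper bound in it.

\begin{theorem}\label{th:countable}
The following hold.
\begin{enumerate}[(i)]
\item For $\xi\in\oV$, the set $I(\xi)$ is a directed lower set, and it determines $\xi$. Every $\xi\in\partial G$ is the limit of a ray.
\item The space $\oV$ is countable.
\item For every upper set $U$, the set $\widehat U=\{\eta\in\oV:I(\eta)\cap U\neq\emptyset\}$ is open and closed, and $\widehat U\cap V=U$.
\item The sets $N(\xi,x)$ with $x\in I(\xi)$ are open and closed, and they form a neighbourhood base at $\xi$. Moreover, $N(\xi,x)\cap V=I(\xi)\cap\up x$.
\end{enumerate}
\end{theorem}

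\begin{proof}
(i) If $y\preceq y'$, then $b_y\leq b_{y'}$ by the triangle inequality. Hence non-decreasing sequences, and in particular rays, converge in $\oV$. By Theorem~\ref{th:wqo}, every $\xi$ is the limit of a non-decreasing sequence $(y_n)$ in $V$. Since all functions involved are integer valued, $I(\xi)=\bigcup_n I(y_n)$. This is a directed lower set, and $b_\xi=\sup_{y\in I(\xi)}b_y$. If $\xi\notin V$, then $(y_n)$ is unbounded and lies on a ray.

(ii) Every element of an upper set lies above a minimal one. The minimal elements form an antichain, which is finite. Thus there are only countably many upper sets, and $\xi$ is determined by the upper set $V\setminus I(\xi)$.

(iii) Let $u_1,\dots,u_l$ be the minimal elements of $U$. As each $I(\eta)$ is a lower set, $\widehat U=\bigcup_{i}\{\eta:b_\eta(u_i)=|u_i|\}$. Both claims follow.

(iv) With $W=V\setminus I(\xi)$, we have $N(\xi,x)=\widehat{\up x}\setminus\widehat W$. By (iii), this set is open and closed and has the stated trace on $V$. For $(y_n)$ as in (i), the compact sets $N(\xi,y_n)$ decrease, and their intersection is $\{\eta:I(\eta)=I(\xi)\}=\{\xi\}$. Hence every open set containing $\xi$ contains one of them.
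\end{proof}

For a vertex $v$, we have $N(v,v)=\{v\}$. As $V$ is dense, it is exactly the set of isolated points of $\oV$. In other words, $\partial_1=\partial G$.

\subsection{The Laplacian extends to the boundary}

\begin{lemma}\label{lem:feller}
For every upper set $U$, the function $\Delta f_U$ extends continuously to $\oV$. The same holds for $\Delta(f|_V)$ whenever $f\in C(\oV)$.
\end{lemma}

\begin{proof}
As $V$ is dense and consists of isolated points, it suffices for the first claim to show that the bounded function $\Delta f_U$ has a limit at each $\xi\in\partial G$. Let $(x_n)$ and $(y_n)$ be sequences in $V$ tending to $\xi$ along which $\Delta f_U$ converges. For every $v\in I(\xi)$, both sequences eventually lie in $I(\xi)\cap\up v$, by Theorem~\ref{th:countable}(iv). We can therefore choose $n_1<n_2<\cdots$ with
\[
x_{n_1}\preceq y_{n_2}\preceq x_{n_3}\preceq y_{n_4}\preceq\cdots.
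\]
These vertices lie on one ray, so the two limits agree by Lemma~\ref{lem:converge}.

It follows that $\Delta1_U=\Delta f_\emptyset-\Delta f_U$ extends continuously. Upper sets are closed under intersection, so the functions $1_{\widehat U}$ span a subalgebra of $C(\oV)$. It contains the constants, and it separates points by Theorem~\ref{th:countable}(i). By the Stone--Weierstrass theorem it is dense. The second claim now follows from $\|\Delta f\|_\infty\leq2\|f\|_\infty$.
\end{proof}

For $x\in V$, consider the probability measure
\[
Q_x=\sum_{y}q(x,y)\,\delta_y+(1-q(x,V))\,\delta_x
\]
on $\oV$. It satisfies $\int f\,dQ_x=f(x)+\Delta f(x)$. By Lemma~\ref{lem:feller} and the Riesz representation theorem, $x\mapsto Q_x$ extends to a weakly continuous family $(Q_\xi)_{\xi\in\oV}$ of probability measures. We extend the rates to $\oV$ by $q(\xi,\xi)=0$ and
\[
q(\xi,\eta)=Q_\xi(\{\eta\})\qquad\text{for }\xi\neq\eta,
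\]
and write $\xi\sim\eta$ if $q(\xi,\eta)>0$.

\begin{lemma}\label{lem:edges}
The extended rates have the following properties.
\begin{enumerate}[(i)]
\item Each $Q_\xi$ has finite support. We have $\xi\sim\eta$ if and only if $\xi\neq\eta$ and there are edges $x_n\sim y_n$ of $G$ with $x_n\to\xi$ and $y_n\to\eta$. In this case, $q(\xi,\eta)\geq a$.
\item If $\xi\sim\eta$ and $O$ is a neighbourhood of $\eta$, then every point close enough to $\xi$ has a neighbour in $O$.
\item If $x_n\in V$ and $x_n\to\xi\in\partial G$, then $\deg(\xi)\leq\liminf_n\deg(x_n)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_n\in V$ tend to $\xi$. After passing to a subsequence, all $x_n$ have the same degree $D$, their neighbours $y_n^1,\dots,y_n^D$ converge to points $\eta^1,\dots,\eta^D$, and $q(x_n,y_n^i)\to q_i\geq a$. Then
\begin{equation}\label{eq:limitQ}
Q_\xi=\sum_{i=1}^D q_i\,\delta_{\eta^i}+\Big(1-\sum_{i=1}^D q_i\Big)\delta_\xi .
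\end{equation}
This applies to every sequence tending to $\xi$, which proves (i).

For (ii), we may assume that $O$ is open and closed and that $\xi\notin O$. Then $\zeta\mapsto Q_\zeta(O)$ is continuous and positive at $\xi$. Thus all $\zeta$ near $\xi$ satisfy $\zeta\notin O$ and $Q_\zeta(O)>0$.

For (iii), choose the subsequence so that $D=\liminf_n\deg(x_n)$ and, by Theorem~\ref{th:wqo}, so that it lies on a ray. This ray converges to $\xi$. Hence so do the two neighbours of $x_n$ on the ray, and at least two of the points $\eta^i$ in \eqref{eq:limitQ} equal $\xi$.
\end{proof}

By (i), the relation $\sim$ on $\oV$ is symmetric, it is preserved by automorphisms of $G$, and it never joins a vertex to a boundary point.

\subsection{The boundary has non-negative curvature}

\begin{theorem}\label{th:boundaryGraph}
The Laplacian of the extended rates maps $C(\oV)$ to itself. Every connected component $Y$ of $(\partial G,\sim)$ is a graph of bounded geometry, and it has non-negative Ollivier curvature for its own combinatorial distance.
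\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:feller} and~\ref{lem:edges}, only the curvature bound remains. Let $\xi\sim\eta$ in $Y$, and let $f$ be $1$-Lipschitz on $Y$ with $f(\eta)-f(\xi)=1$. Choose edges $x_n\sim y_n$ of $G$ converging to $(\xi,\eta)$.

Pass to a subsequence along which the subgraphs induced on $B_3(x_n)$, with $x_n$ and $y_n$ marked, are all isomorphic to one finite marked graph $H$. Write $v_n$ for the copy of $v\in H$. We may assume that each $(v_n)$ converges to a point $p(v)\in\oV$, and that the rates on all edges converge. By Lemma~\ref{lem:edges}(i), the map $p$ sends adjacent vertices to equal or adjacent points. Hence $p(H)\subseteq Y$.

Any geodesic of $G$ between two points of $B_1(x_n)\cup B_1(y_n)$ has length at most three and stays in $B_3(x_n)$. Thus $v_n\mapsto f(p(v))$ is $1$-Lipschitz on $B_1(x_n)\cup B_1(y_n)$ for the distance $d$. Extend it to a $1$-Lipschitz function $f_n$ on $V$. Then $f_n(y_n)-f_n(x_n)=1$, and \eqref{eq:limitQ} gives
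\[
\Delta f(\xi)-\Delta f(\eta)=\lim_n\big(\Delta f_n(x_n)-\Delta f_n(y_n)\big)\geq\limsup_n\kappa(x_n,y_n)\geq0 .\qedhere
\]
\end{proof}

\subsection{Each derived set loses two neighbours}

Lemma~\ref{lem:edges}(iii) gives the loss of two neighbours in the step from $V$ to $\partial_1$. For the later steps, we show that near a boundary point an available outward direction stays available.

\begin{lemma}\label{lem:persist}
For $\xi\in\partial G$, there is $x\in I(\xi)$ with the following property. If $x\preceq y$ and $z\in I(\xi)$ is a child of $y$, then every point of $N(\xi,y)\setminus N(\xi,z)$ has a neighbour in $N(\xi,z)$.
\end{lemma}

\begin{proof}
Put $W=V\setminus I(\xi)$. By Lemma~\ref{lem:feller}, we can choose $x\in I(\xi)$ such that $\Delta f_W$ varies by at most $a/3$ on $I(\xi)\cap\up x$, and such that $\sum_{n\geq|x|}k(n)\leq a/3$.

Given $y$ and $z$, consider the upper set $U=W\cup\up z$. Then $U\setminus W=N(\xi,z)\cap V$, and
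\[
q(u,U\setminus W)=\Delta f_W(u)-\Delta f_U(u)\qquad\text{for all }u\in V\setminus U.
\]
Let $v$ be a vertex in $N(\xi,y)\setminus N(\xi,z)$. Then $y\preceq v$ and $v\notin U$, so a geodesic from $y$ to $v$ avoids $U$. Summing \eqref{eq:mono} along it gives $\Delta f_U(v)\leq\Delta f_U(y)+a/3$. Therefore,
\[
q(v,U\setminus W)\geq q(y,U\setminus W)-\frac{2a}3\geq q(y,z)-\frac{2a}3>0 .
\]
This proves the claim for vertices.

A general point $\eta$ of the open set $N(\xi,y)\setminus N(\xi,z)$ is a limit of vertices in that set. These vertices have neighbours in the compact set $N(\xi,z)$. Any accumulation point of those neighbours differs from $\eta$, and so is adjacent to $\eta$ by Lemma~\ref{lem:edges}(i).
\end{proof}

\begin{theorem}\label{th:dimension}
For each $j\geq0$, the set $\partial_j$ is closed under taking neighbours, and $\deg(\xi)\leq\deg_{\max}-2j$ for all $\xi\in\partial_j$. In particular, $\dim G\leq\deg_{\max}/2$.
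\end{theorem}

\begin{proof}
We use induction on $j$. The case $j=0$ follows from Lemma~\ref{lem:edges}(iii). Assume the statement for $j$, and let $\xi\in\partial_{j+1}$.

Let $\eta\sim\xi$, and choose distinct $\xi_n\in\partial_j$ tending to $\xi$. By Lemma~\ref{lem:edges}(ii), for large $n$ there are $\eta_n\sim\xi_n$ with $\eta_n\to\eta$. They lie in $\partial_j$ by induction. Since $\eta$ has finite degree, only finitely many of them equal $\eta$. Hence $\eta\in\partial_{j+1}$.

For the degree bound, take pairwise disjoint neighbourhoods of $\xi$ and of its neighbours. By Theorem~\ref{th:countable}(iv) and Lemma~\ref{lem:edges}(ii), we can choose $x\in I(\xi)$ so large that Lemma~\ref{lem:persist} applies to it and $N=N(\xi,x)$ has two further properties:
\begin{itemize}
\item $N$ contains no neighbour of $\xi$;
\item every point of $N$ has at least $\deg(\xi)$ neighbours outside $N$.
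\end{itemize}
As $\xi\in\partial_{j+1}$, there is a point of $\partial_j\cap N$ other than $\xi$. Let $C$ be its connected component in the graph induced on $N$. Then $C\subseteq\partial_j$ and $\xi\notin C$.

We claim that $C$ is infinite. Suppose not, and put $L=\bigcup_{\eta\in C}I(\eta)$. Each $I(\eta)$ in this finite union is a lower set which contains $x$ and is properly contained in $I(\xi)$. Since $I(\xi)$ is directed, there is $w\in I(\xi)\setminus L$ with $x\preceq w$. On a geodesic from $x$ to $w$, we find $y\in L$ followed by a child $z\notin L$. Choose $\eta\in C$ with $y\in I(\eta)$. Then $\eta\in N(\xi,y)\setminus N(\xi,z)$, so $\eta$ has a neighbour $\zeta\in N(\xi,z)\subseteq N$. It follows that $\zeta\in C$ and $z\in I(\zeta)\subseteq L$, a contradiction.

As $C$ is infinite and connected, some $\eta\in C$ has at least two neighbours in $N$. Thus
\[
\deg(\xi)+2\leq\deg(\eta)\leq\deg_{\max}-2j,
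\]
which completes the induction.
\end{proof}

\section{Ends, fundamental groups and Betti numbers}\label{sec:top}

We first prove Theorem~\ref{th:introTop}. We then study groups of automorphisms through their action on $\oV$, and apply the result to deck transformations.

\subsection{There are finitely many ends}

\begin{theorem}\label{th:ends}
There are $\xi_1,\dots,\xi_l\in\oV$ with $V=I(\xi_1)\cup\dots\cup I(\xi_l)$, and $G$ has at most $l$ ends.
\end{theorem}

\begin{proof}
The open sets $N(\xi,o)$ cover the compact space $\oV$, and $N(\xi,o)\cap V=I(\xi)$. This gives the first claim. For every $r$, the components of $V\setminus B_r(o)$ are disjoint upper sets. A directed set meets at most one of them, so there are at most $l$ components.
\end{proof}

\subsection{The fundamental group is finitely generated}

Call $x\in V$ \emph{regular} if it has a parent $u$ such that every neighbour $v$ of $x$ satisfies $z\preceq v$ for some $z\in B_1(u)$. The remaining vertices play the role of critical points of the distance function.

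\begin{lemma}\label{lem:regular}
All but finitely many vertices are regular.
\end{lemma}

\begin{proof}
Let $u$ be a parent of $x$, and put $U=\bigcup_{z\in B_1(u)}\up z$. Then $u,x\in U$, and
\[
\Delta f_U(u)=\Delta f_\emptyset(u),\qquad \Delta f_U(x)=\Delta f_\emptyset(x)+q(x,V\setminus U).
\]
If $x$ is not regular, then $q(x,V\setminus U)\geq a$, and \eqref{eq:mono} gives
\[
\Delta f_\emptyset(u)-\Delta f_\emptyset(x)\geq a-k(|u|).
\]
By Lemma~\ref{lem:converge}, a ray contains only finitely many edges satisfying this inequality. It therefore contains only finitely many vertices that are not regular. Theorem~\ref{th:wqo} completes the proof.
\end{proof}

\begin{theorem}\label{th:fg}
There is $R$ such that every loop in $M_2(G)$ based at $o$ is homotopic to a closed walk in $B_R(o)$. In particular, $\pi_1(M_2(G))$ is finitely generated.
\end{theorem}

\begin{proof}
Choose $R$ such that all vertices outside $B_R(o)$ are regular. Let $|x|=n>R$, and let $u$ be a parent of $x$ as in the definition of regularity. Let $v\sim x$ with $|v|\leq n$, and choose $z\in B_1(u)$ with $z\preceq v$. Then $d(z,v)=|v|-|z|\leq2$. Going from $u$ to $z$ and then along a geodesic to $v$ gives a walk $P_v$ of length at most three. All its vertices, except possibly the last, lie in $B_{n-1}(o)$. Closed walks of length at most five are null-homotopic, so $P_v$ is homotopic to $(u,x,v)$ with fixed endpoints.

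Now take a closed walk based at $o$ whose largest distance from $o$ is $n>R$. First replace each step $(x,v)$ with $|x|=|v|=n$ by the step $(x,u)$ followed by $P_v$. After this, every visit to distance $n$ has the form $(v,x,v')$ with parents $v,v'$ of $x$. Replace it by the reverse of $P_v$ followed by $P_{v'}$. The new walk is homotopic to the original one and lies in $B_{n-1}(o)$. Iterating proves the first claim. The second follows because $B_R(o)$ is a finite graph.
\end{proof}

\subsection{Groups with a free orbit are virtually abelian}

Let a group $\Gamma$ act on $G$ by automorphisms, and assume that the stabilizer of $o$ is trivial. Put $|g|=d(o,go)$. This function is symmetric and subadditive, and $ho\preceq go$ if and only if $|h|+|h^{-1}g|=|g|$. The translation length $\tau(g)=\lim_n|g^n|/n$ is invariant under conjugation. We begin with a variant of Gromov's short basis \cite{Gr}.

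\begin{lemma}\label{lem:basis}
Every subgroup $H\leq\Gamma$ has a finite subset $S\subseteq H\setminus\{1\}$ such that each $g\in H$ can be written as $g=s_1\cdots s_l$ with $s_i\in S$ and $|g|=|s_1|+\dots+|s_l|$.
\end{lemma}

\begin{proof}
Let $S$ consist of those $s$ for which $so$ is minimal in $Ho\setminus\{o\}$. It is finite by Theorem~\ref{th:wqo}. For $g\neq1$, there is $s\in S$ with $so\preceq go$. Then $|s^{-1}g|=|g|-|s|$, and we conclude by induction on $|g|$.
\end{proof}

For a subgroup $A\cong\Z^m$ with $m\geq1$, take $S$ from Lemma~\ref{lem:basis} and define the polytope
\begin{equation}\label{eq:polytope}
P=\operatorname{conv}\{s/|s|:s\in S\}\subseteq\R^m .
\end{equation}
By the lemma, $P$ contains $g/|g|$ for all non-zero $g\in A$. Hence it is the unit ball of a norm with $\|g\|\leq|g|$. Applying this to multiples of $g$ yields
\begin{equation}\label{eq:tau}
\tau(g)\geq\|g\|\qquad\text{for all }g\in A.
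\end{equation}

The next proof uses an observation of Karlsson: a finite orbit of horofunctions gives a homomorphism from a finite index subgroup to $\Z$. See \cite{Ka} and \cite[Lemma~3.1]{TY}.

\begin{theorem}\label{th:virtAb}
The group $\Gamma$ is finitely generated and virtually abelian.
\end{theorem}

\begin{proof}
All subgroups of $\Gamma$ are finitely generated by Lemma~\ref{lem:basis}. Let $Z_\Gamma$ be the closure of $\Gamma o$ in $\oV$. Let $r$ be the largest integer for which the $r$-th derived set $E$ of $Z_\Gamma$ is non-empty. It exists by Theorem~\ref{th:dimension}, and $E$ is finite by compactness. We use induction on $r$. If $r=0$, then $\Gamma$ is finite.

Let $r\geq1$, so that $E\subseteq\partial G$. The group $\Gamma$ permutes $E$, and a finite index subgroup $\Gamma_1$ fixes it pointwise. For $\xi\in E$ and $g\in\Gamma_1$, the difference $b_\xi(gx)-b_\xi(x)$ does not depend on $x$. Hence $\chi_\xi(g)=b_\xi(go)$ defines a homomorphism $\Gamma_1\to\Z$. Let $K$ be the intersection of the kernels of these homomorphisms. Then $\Gamma_1/K$ is abelian.

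If $g\in K$ and $go\in N(\xi,o)$ for some $\xi\in E$, then $|g|=\chi_\xi(g)=0$. Thus $Z_K\cap E=\emptyset$. The $r$-th derived set of $Z_K$ is contained in $Z_K\cap E$, so it is empty. By induction, $K$ is virtually abelian. Being finitely generated, it has a characteristic subgroup $A\cong\Z^m$ of finite index, and $A$ is normal in $\Gamma_1$.

Conjugation preserves $\tau$. By \eqref{eq:tau}, each element of a basis of $A$ therefore has finitely many conjugates under $\Gamma_1$. So the centralizer $\Gamma_2$ of $A$ in $\Gamma_1$ has finite index. The group $\Gamma_2/A$ is finitely generated, and its commutator subgroup lies in the finite group $K/A$. Each of its generators thus has finitely many conjugates, and its centre has finite index. Let $\Gamma_3\leq\Gamma_2$ be the preimage of this centre.

For $g,h\in\Gamma_3$, the commutator $c=[g,h]$ lies in $A$ and so commutes with $g$ and $h$. Consequently $c^{n^2}=[g^n,h^n]$, and $|c^{n^2}|\leq2n(|g|+|h|)$. This gives $\tau(c)=0$, and $c=1$ by \eqref{eq:tau}. Hence $\Gamma_3$ is an abelian subgroup of finite index.
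\end{proof}

\subsection{Betti number estimate for finite and infinite graphs}

To bound the rank, we attach a boundary point to each face of $P$, as is done for Cayley graphs in \cite{De,BRY}. Theorem~\ref{th:boundaryGraph} then permits an induction in which $G$ is replaced by a component of its boundary.

\begin{theorem}\label{th:rank}
Let $A=\Z^m$ act on $G$ by automorphisms, with trivial stabilizer at $o$. Then $m\leq\dim G$ and $m\leq\deg(o)/2$.
\end{theorem}

\begin{proof}
We may assume $m\geq1$. We write $A$ additively and take $S$ and $P$ as in \eqref{eq:polytope}. Let $F\neq P$ be a face of $P$, possibly empty. Choose a linear functional $\lambda$ with $\lambda\leq1$ on $P$ and with equality exactly on $F$. Put $S_F=\{s\in S:s/|s|\in F\}$. Let $M_F$ be the monoid generated by $S_F$, and let $t_F$ be the sum of the elements of $S_F$.

We have $\lambda(g)\leq|g|$ on $A$, and Lemma~\ref{lem:basis} gives $M_F=\{g\in A:\lambda(g)=|g|\}$. Hence $go\preceq(g+h)o$ for $g,h\in M_F$, and the limit $\xi_F=\lim_n(nt_F)o$ exists. We claim that
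\begin{equation}\label{eq:face}
\{g\in A:go\in I(\xi_F)\}=M_F .
\end{equation}
If $g\in M_F$, then $nt_F-g\in M_F$ for large $n$, so $go\preceq(nt_F)o$. Conversely, $go\preceq(nt_F)o$ means that $|g|+|nt_F-g|=\lambda(nt_F)$, which forces $\lambda(g)=|g|$. This proves \eqref{eq:face}. In particular, different faces give different points.

\emph{The dimension bound.} Let $F\subsetneq F'$ be such faces, write $t'=t_{F'}$, and assume $\xi_F\in\partial_j$. The points
\[
\eta_n=(nt')\xi_F=\lim_l\,(nt'+lt_F)o
\]
lie in $\partial_j$, since $A$ acts by homeomorphisms. By \eqref{eq:face}, they also lie in $N(\xi_{F'},(nt')o)$, so they converge to $\xi_{F'}$. None of them equals $\xi_{F'}$, because $t'$ fixes $\xi_{F'}$ and $\xi_F\neq\xi_{F'}$. Thus $\xi_{F'}\in\partial_{j+1}$. A flag $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m$ of faces other than $P$ now shows that $\partial_m\neq\emptyset$.

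\emph{The degree bound.} We use induction on $m$, for all graphs satisfying our standing assumptions at once. Let $F$ be a vertex of $P$, and put $t=t_F$ and $\xi=\xi_F$. By Lemma~\ref{lem:edges}(iii),
\[
\deg(\xi)\leq\deg(o)-2 .
\]
Let $Y$ be the component of $\xi$ in $(\partial G,\sim)$. For $g\in A$, translate a path from $o$ to $go$ by $nt$, and pass to a subsequential limit. By Lemma~\ref{lem:edges}(i), this connects $\xi$ to $g\xi$. Hence $A$ acts on $Y$ by automorphisms.

If $g\xi=\xi$, then $(g+nt)o\to\xi$, so $(g+nt)o\in N(\xi,o)$ for large $n$. By \eqref{eq:face}, we get $g+nt\in M_F\subseteq\R t$. The stabilizer of $\xi$ is therefore contained in $\R t$. Choose a subgroup $A'\cong\Z^{m-1}$ with $A'\cap\R t=\{0\}$. It acts on $Y$ with trivial stabilizer at $\xi$. By Theorem~\ref{th:boundaryGraph}, the induction hypothesis applies to $Y$, and gives $2(m-1)\leq\deg(\xi)\leq\deg(o)-2$.
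\end{proof}

\begin{corollary}\label{cor:betti}
Assume that $\kappa\geq0$ on all edges. Let $\widetilde G$ be the $1$-skeleton of the universal cover of $M_2(G)$, with the lifted rates. Then $\pi_1(M_2(G))$ has a finite index subgroup $\Z^m$ with
\[
\beta_1(M_2(G))\leq m\leq\min\Big\{\dim\widetilde G,\ \frac{\deg_{\min}}2\Big\}.
\]
\end{corollary}

\begin{proof}
As in \cite[Section~2.2]{HM}, the covering map is an isometry on $B_1(\tilde x)\cup B_1(\tilde y)$ for every edge $\tilde x\sim\tilde y$. Indeed, two points of this set are joined by a geodesic of length at most three. A shorter path between their images would complete its projection to a closed walk of length at most five. That walk would lift to a closed walk, giving a shorter path upstairs.

Hence $\widetilde G$ has bounded geometry and non-negative curvature. The fundamental group acts freely on it by automorphisms. Apply Theorems~\ref{th:virtAb} and~\ref{th:rank} with a base point of minimal degree. Finally, the image of $\Z^m$ in the abelianization has finite index, so $\beta_1(M_2(G))\leq m$.
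\end{proof}

\section{Examples}

We first identify the graph at infinity for the lattice. We then show that the summability of $k$ and both inequalities in \eqref{eq:bg} are needed. Put
\[
\theta(x,y)=q(x,y)-\sum_{z\neq y}q(x,z).
\]
Every function admissible in \eqref{eq:kappa} satisfies $\Delta f(x)\geq\theta(x,y)$ and $\Delta f(y)\leq-\theta(y,x)$. Thus
\begin{equation}\label{eq:theta}
\kappa(x,y)\geq\theta(x,y)+\theta(y,x).
\end{equation}

\subsection{The lattice}

The simple random walk on $\Z^m$ has curvature zero. Here $b_y(x)=\sum_i(|y_i|-|x_i-y_i|)$, so that $\oV=(\Z\cup\{\pm\infty\})^m$. The set $\partial_j$ consists of the points with at least $j$ infinite coordinates. A point with exactly $j$ infinite coordinates lies in a component isomorphic to $\Z^{m-j}$, and it has degree $2m-2j$. Hence Theorems~\ref{th:dimension} and~\ref{th:rank} are sharp.

The spheres of $\Z^2$ are arbitrarily large antichains. So Theorem~\ref{th:wqo} cannot be strengthened to a bound on the size of antichains.

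\subsection{Summability is the exact threshold}\label{sec:threshold}

The idea is to compensate each vertex of degree three by a jump of the drift, and to use the negative curvature to restore the drift slowly.

\begin{proof}[Proof of Theorem~\ref{th:introSharp}]
Since $\sum_n k(n)=\infty$, we can choose integers $0=n_0<n_1<\cdots$ with $n_{i+1}-n_i\geq3$, and numbers $c_n\in[-\frac14,\frac14]$ for $n\notin\{n_0,n_1,\dots\}$, such that
\[
c_{n_i+1}=-\tfrac14,\qquad c_{n_{i+1}-1}=\tfrac14,\qquad c_{n+1}-c_n\leq k(n)\quad\text{for }n_i<n<n_{i+1}-1 .
\]
We build a graph in levels, with $o$ alone in level $0$ and with edges only between consecutive levels. The root has one child. Every other vertex has one parent and one child, with the following exceptions for $i\geq1$.
\begin{itemize}
\item If $i\not\equiv2\pmod3$, each vertex in level $n_i$ has two children.
\item If $i\equiv2\pmod3$, the two paths leaving each vertex in level $n_{i-1}$ end in a common vertex in level $n_i$.
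\end{itemize}
A vertex in a level $n_i$ jumps to each neighbour at rate $1/4$. A vertex in any other level $n$ jumps to its child at rate $(1+c_n)/2$ and to its parent at rate $(1-c_n)/2$. Then \eqref{eq:bg} holds with $a=1/4$. The rate of a jump depends only on the two levels involved, so the rates are reversible for a measure depending only on the level.

At the levels $n_i$, we have $\theta\geq-1/4$ in every direction. At any other level $n$, we have $\theta=c_n$ towards the child and $\theta=-c_n$ towards the parent. By \eqref{eq:theta}, edges touching a level $n_i$ have non-negative curvature. Every other edge between levels $n$ and $n+1$ has curvature at least $c_n-c_{n+1}\geq-k(n)$.

The branches created in the levels $n_3,n_6,\dots$ never meet again, so there are uncountably many ends. The graph has infinitely many disjoint cycles, and no cycle of length at most five. Hence $M_2(G)=G$, and its fundamental group is free of infinite rank.
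\end{proof}

In this graph, there are infinitely many pairwise disjoint branches, and one vertex from each gives an infinite antichain. Rays to different ends have different limits in $\oV$. So the conclusions of Theorems~\ref{th:introRay} and~\ref{th:introBoundary}(i) fail as well.

\subsection{Bounded geometry is needed}

On the rooted binary tree, let $x$ jump to each child at rate $1$ and to its parent at rate $2|x|$. If $y$ is a child of $x$, then $\theta(x,y)=-2|x|$ and $\theta(y,x)=2|x|$. The curvature is non-negative and the rates are bounded below, yet there are uncountably many ends.

For the other inequality in \eqref{eq:bg}, take the path $\N_0$ and attach an infinite path, called a tooth, at every vertex. Put $\varepsilon_n=2^{-n-4}$. Let $n$ jump into its tooth at rate $\varepsilon_n$, to $n+1$ at rate $\frac18+3\varepsilon_n$, and, if $n\geq1$, to $n-1$ at rate $\frac18$. Inside a tooth, use rate $\frac34$ inwards and $\frac14$ outwards. Then $\theta(n,n+1)\geq2\varepsilon_n=-\theta(n+1,n)$. On every tooth edge, $\theta\geq-\frac12$ outwards and $\theta=\frac12$ inwards. This graph has non-negative curvature, maximum degree three and total rates at most one, but it has infinitely many ends.

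\end{document}
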